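# Invertible games are Nim heaps: a short proof of the Grundy theorem for hypergames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honsell and Lenisa, building on Smith, proved that a generalized Grundy function is a compositional and fully abstract semantics for impartial games in which infinite play is a draw. We give a short, self-contained proof for arbitrary game graphs. It rests on a four-sentence argument that every invertible game is equivalent to a Nim heap. We also recover their determinacy and characterization theorems, and determine for which Grundy values full abstraction extends to partizan contexts.

## 1. Introduction

### Definitions

A *game* is a vertex $x$ of a directed graph. The graph may have any cardinality, and may contain loops, cycles and infinite paths. The out-neighbours of $x$ are its *options*. We write $x'$ for an option of $x$, and $x''$ for an option of $x'$.

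Two players move alternately along edges. A player who cannot move loses, and infinite play is a draw. The *outcome* of a game records whether the first player, the second player, or neither has a winning strategy. We use the axiom of choice.

The sum $x+y$ has options $x'+y$ and $x+y'$. Up to isomorphism it is commutative and associative, and the game $0$ without options is neutral. Write $x\approx y$ if $x+z$ and $y+z$ have the same outcome for every game $z$.

The impartial hypergames of [HL] are non-wellfounded sets, with their elements as options. Our proofs use only the option relation and these laws of addition, so they apply to hypergames verbatim.

The *canonical games*, given by their sets of options, are
$$*\alpha=\{*\beta:\beta<\alpha\},\qquad *\infty=*\infty_\emptyset=\{*\infty\},\qquad *\infty_K=\{*\infty\}\cup\{*k:k\in K\},$$
where $\alpha$ is an ordinal and $K$ is a set of ordinals. The games $*\alpha$ are the *Nim heaps*.

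Every ordinal is uniquely a finite sum of strictly decreasing powers of $2$. The *nim-sum* $\alpha\oplus\beta$ consists of the powers occurring in exactly one of $\alpha,\beta$. Extend it by
$$\alpha\oplus\infty_K=\infty_K\oplus\alpha=\infty_{\{k\oplus\alpha\,:\,k\in K\}},\qquad \infty_K\oplus\infty_H=\infty_\emptyset .$$

A *labelling* is a partial function $f$ from games to ordinals. Labellings are ordered by extension. Let $f[x]$ be the set of labels of the labelled options of $x$, and let $\operatorname{mex}$ denote the least ordinal missing from a set. Define a labelling $Tf$ by
$$Tf(x)=\operatorname{mex}f[x]\quad\text{if every unlabelled option of }x\text{ has an option labelled }\operatorname{mex}f[x],$$
leaving $Tf(x)$ undefined otherwise.

Let $\gamma_0$ be the least fixed point of $T$. The *generalized Grundy function* [HL, Definitions 5.17 and 5.21] is $\gamma(x)=\gamma_0(x)$ where this is defined, and $\gamma(x)=\infty_{\gamma_0[x]}$ elsewhere.

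### The theorem

**Theorem** ([HL, 5.19 and 5.23–5.26]). *The least fixed point $\gamma_0$ exists, and the following hold for all games $x,y$.*

**(a) Full abstraction.** *These are equivalent:*
- $\gamma(x)=\gamma(y)$;
- $x\approx y$;
- *$x+*\alpha$ and $y+*\alpha$ have the same outcome for every ordinal $\alpha$.*

**(b) Canonical forms.** *$*\gamma(x)$ is the unique canonical game equivalent to $x$.*

**(c) Compositionality.** $\gamma(x+y)=\gamma(x)\oplus\gamma(y)$.

The contexts $z$ here are impartial, as they are in the proofs of [HL, 5.14 and 5.23]. Read literally, [HL, Definition 4.1] also admits partizan contexts. Proposition 8 shows that under that reading, "equal values imply equivalence" is true for every ordinal value and false for every value $\infty_K$. So the restriction is necessary.

### Previous work

The terminating case is due to Bouton [B], Sprague [Sp] and Grundy [G]. Smith [Sm] introduced $\gamma$ and briefly treated infinite graphs. Fraenkel and Perl [FP] found it independently. Fraenkel and Yesha [FY] gave a simplified definition by three axioms involving an auxiliary counter function. Book accounts are [C, Ch. 11], [BCG, Ch. 12] and [Si, §IV.4]. See [A] for a recent account and extension on finite graphs.

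All the proofs known to me begin by constructing the labelling, and then show that the labels govern play.

- Fraenkel and Rahat [FR] construct $\gamma$, with finite labels, on locally path-bounded graphs. They use a maximality argument with three auxiliary invariants and four cases, and quote the theorem on sums.
- Honsell and Lenisa [HL] treat all graphs. They construct $\gamma_0$ by transfinite iteration in a complete partial order. They then use their characterization theorem, four bisimulation arguments, and a case analysis separating the canonical games.

My detailed comparison is with these two papers. For the older accounts I rely on [FR] and on recollection.

### What is new

The contribution is the proof, which runs in the opposite direction. We define the value of a game to be the size of an equivalent Nim heap, if there is one. We then prove directly, from uniqueness of inverses in a monoid, that every invertible game has a value (Lemma 4). This is a known consequence of Smith's theory, but I have not seen it proved in this way or used as the starting point.

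Parts (a)–(c) then follow with no further induction or strategy construction. One more short induction identifies the value with $\gamma_0$, which also proves that $\gamma_0$ exists.

The proof needs no iteration of $T$, no argument that labels stabilize, no counter function for the labels, and no bisimulation. It assumes no result about games, not even the Sprague–Grundy theorem. Section 2 proves the standard facts we use, and Section 3 contains the new argument.

## 2. Standard facts

In any game graph, define $P_\xi$ by recursion on the ordinal $\xi$: a game is in $P_\xi$ if each of its options has an option in $\bigcup_{\eta<\xi}P_\eta$. Let $\mathcal P=\bigcup_\xi P_\xi$. The *rank* of $x\in\mathcal P$ is the least $\xi$ with $x\in P_\xi$. Thus every move from $x\in\mathcal P$ has a **reply**, by which we always mean a move back into $\mathcal P$ at smaller rank.

Let $\mathcal N$ consist of the games with an option in $\mathcal P$. The first lemma is the usual determinacy argument for open games [GS].

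**Lemma 1.**

(i) *$x\in\mathcal P$ if and only if all options of $x$ are in $\mathcal N$.*

(ii) *The second player has a winning strategy iff $x\in\mathcal P$, and a non-losing strategy iff $x\notin\mathcal N$. The first player has a winning strategy iff $x\in\mathcal N$, and a non-losing strategy iff $x\notin\mathcal P$. In particular $\mathcal P\cap\mathcal N=\emptyset$.*

*Proof.* Part (i) follows from the definition, since any set of ranks is bounded.

A player whose opponent must move from $\mathcal P$ wins by playing replies, because ranks cannot decrease forever. This gives the winning strategies.

By (i), from outside $\mathcal P$ there is a move to outside $\mathcal N$. From outside $\mathcal N$, every move leads outside $\mathcal P$. This gives the non-losing strategies.

The converses hold because a winning strategy excludes a non-losing strategy for the opponent. ∎

**Lemma 2.** *$p\in\mathcal P$ if and only if $p\approx0$.*

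*Proof.* If $p\approx0$ then $p\in\mathcal P$, since $0\in\mathcal P$.

Conversely, let $p\in\mathcal P$, and suppose a player has a non-losing strategy in $z$. In $z+p$ he follows that strategy, except that he answers each opposing move in $p$ by the second player's winning strategy in $p$. He is never without a move. If his strategy in $z$ is winning, then play in both components is finite, and he wins.

So both winning and non-losing strategies carry over from $z$ to $z+p$. By Lemma 1 the outcomes agree. ∎

By associativity, $\approx$ is compatible with addition, so games modulo $\approx$ form a commutative monoid. By Lemma 2, $x+y\in\mathcal P$ says that $x$ is an inverse of $y$. Inverses are unique: if $x+y$ and $u+y$ are in $\mathcal P$, then
$$x\approx x+y+u\approx u .$$

Copying the opponent's moves shows that $*\alpha+*\alpha\in\mathcal P$. For $\alpha\ne\beta$, equalizing the heaps shows that $*\alpha+*\beta\in\mathcal N$. Hence
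$$x+*\alpha\in\mathcal P\iff x\approx*\alpha,\qquad\text{and this holds for at most one }\alpha. \tag{1}$$
When it holds, we say that $x$ **has value** $v(x)=\alpha$. So $v$ is a labelling, and $v[x]$ is the set of values of the options of $x$. Since $x+*\alpha$ and its option $x'+*\alpha$ cannot both be in $\mathcal P$,
$$\text{no game has the same value as one of its options.}\tag{2}$$

The next lemma is the mex argument of Sprague and Grundy, with Smith's provision for reversible moves.

**Lemma 3.** *If $Tv(x)=\alpha$, then $v(x)=\alpha$. In particular, if all options of $x$ have values, so does $x$.*

*Proof.* We check that every option of $x+*\alpha$ is in $\mathcal N$.

- If $\beta<\alpha$, then $\beta\in v[x]$, so $x+*\beta$ has an option $x'+*\beta\in\mathcal P$.
- If $x'$ has value $\beta$, then $\beta\neq\alpha$, so $x'+*\alpha\approx*\beta+*\alpha\in\mathcal N$.
- If $x'$ has no value, then by hypothesis $x'+*\alpha$ has an option $x''+*\alpha\in\mathcal P$. ∎

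Finally we need Bouton's rule:
$$v(*\alpha+*\beta)=\alpha\oplus\beta. \tag{3}$$
By induction on $(\alpha,\beta)$, the options have values $\alpha'\oplus\beta$ and $\alpha\oplus\beta'$, with $\alpha'<\alpha$ and $\beta'<\beta$. None of these equals $\alpha\oplus\beta$. Let $\delta<\alpha\oplus\beta$. The highest power of $2$ at which these two ordinals differ occurs in $\alpha\oplus\beta$, hence in one summand, say $\alpha$. Then $\alpha'=\delta\oplus\beta$ is less than $\alpha$, and $\alpha'\oplus\beta=\delta$. So the mex is $\alpha\oplus\beta$, and Lemma 3 gives (3).

## 3. Proof of the theorem

### Invertible games are Nim heaps

**Lemma 4.** *If $x+y\in\mathcal P$, then $x$ has a value.*

*Proof.* Induct on the rank of $x+y$. Each move to $x'+y$ has a reply, of the form $x''+y$ or $x'+y'$. If some reply has the first form, then $x''$ has a value by induction, and $x\approx x''$ because both are inverses of $y$. Otherwise every $x'$ has a value by induction, and Lemma 3 applies. ∎

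Put $g(x)=v(x)$ if $x$ has a value, and $g(x)=\infty_{v[x]}$ otherwise. We prove (a)–(c) for $g$, and then show that $g=\gamma$.

### Part (a)

Suppose $x$ has no value, and let $z$ be any game. By Lemma 4, neither $x+z$ nor any $x+z'$ is in $\mathcal P$. By Lemma 4 and (1), $x'+z\in\mathcal P$ exactly when $x'$ and $z$ have the same value. Therefore
$$x+z\notin\mathcal P,\qquad\text{and}\qquad x+z\in\mathcal N\iff z\text{ has a value lying in }v[x]. \tag{4}$$

So $g(x)=g(y)$ implies $x\approx y$: use (1) if the games have values, and (4) if they do not.

Equivalent games have the same outcomes when added to heaps. Those outcomes in turn determine $g(x)$. By (1) they tell us whether $x$ has a value, and which. If it has none, (4) gives $v[x]=\{\alpha: x+*\alpha\in\mathcal N\}$. ∎

### Part (b)

By (a), it suffices to show that $g(*\sigma)=\sigma$ for every canonical game $*\sigma$. This is clear for heaps.

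The game $*\infty$ has no value, by (2), so $v[*\infty]=\emptyset$. By (4), $*\infty+*\alpha$ is never in $\mathcal N$. It is an option of $*\infty_K+*\alpha$, which is therefore never in $\mathcal P$. So $*\infty_K$ has no value, and $v[*\infty_K]=K$. ∎

### Part (c)

If $x+y$ has a value $\delta$, then $x+y+*\delta\in\mathcal P$, so both $x$ and $y$ have values by Lemma 4. Conversely, if both have values, then $v(x+y)=v(x)\oplus v(y)$ by (3).

It remains to treat the case where one summand, say $x$, has no value. By the previous paragraph, $x+y$ has no value, and its options with values are exactly those $x'+y$ for which both $x'$ and $y$ have values. Thus $v[x+y]=\{k\oplus v(y):k\in v[x]\}$ if $y$ has a value, and $v[x+y]=\emptyset$ otherwise. ∎

### Identification of $g$ with $\gamma$

**Lemma 5.** *The labelling $v$ is the least fixed point of $T$.*

*Proof.* Call a labelling $f$ *closed* if it extends $Tf$ and no game has the same label as one of its options. Every fixed point of $T$ is closed. So is $v$, by Lemma 3 and (2).

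We claim that if $f$ is closed and $v(x)=\alpha$, then $Tf(x)=\alpha$, and hence $f(x)=\alpha$. Induct on the rank of $x+*\alpha$.

- For $\beta<\alpha$, the reply to $x+*\beta$ cannot be a move in the heap, since $x$ has only one value. So it is some $x'+*\beta$, and $f(x')=\beta$ by induction.
- For any $x'$, the reply to $x'+*\alpha$ is either $x'+*\beta$ with $\beta<\alpha$, or $x''+*\alpha$. By induction, either $f(x')=\beta<\alpha$ or $f(x'')=\alpha$. In neither case is $x'$ labelled $\alpha$. If $x'$ is unlabelled, the second case holds.

Thus $\operatorname{mex}f[x]=\alpha$ and $Tf(x)=\alpha$, proving the claim.

Taking $f=v$ shows that $Tv$ extends $v$, so $Tv=v$. Taking $f$ to be any fixed point shows that $f$ extends $v$. ∎

Hence $\gamma_0=v$ and $\gamma=g$. **This completes the proof of the theorem.**

In [HL], $T$ is restricted to the labellings $f$ that $Tf$ extends. These include all fixed points, so the least fixed point is the same. Lemma 5 also holds verbatim on any set of games closed under options, so no quantification over proper classes is needed.

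## 4. Partizan games

This section is not needed for the theorem. It derives the other two principal results of [HL] from Lemma 1, and justifies our remark about contexts.

In a *partizan game*, Left and Right have separate options $x^L$ and $x^R$. An impartial game is viewed as partizan by giving every move to both players. Once the starter is fixed, a partizan game is an ordinary game on pairs (position, player to move), so Lemma 1 applies.

Write LI for Left playing first, LII for Left playing second, and likewise RI and RII. As in [HL], a strategy for one of
$$\mathrm L=(\mathrm{LI},\mathrm{LII}),\quad \mathrm I=(\mathrm{LI},\mathrm{RI}),\quad \mathrm{II}=(\mathrm{RII},\mathrm{LII}),\quad \mathrm R=(\mathrm{RII},\mathrm{RI})$$
is a pair of strategies for the two roles shown. It is winning, or non-losing, if both are.

**Proposition 6** (Determinacy, [HL, 2.13–2.14]). *In any partizan game, those among* L, R, I, II *with a non-losing strategy are one of the following:*

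- *exactly one of the four, who then has a winning strategy;*
- *one of* L, R *together with one of* I, II;
- *all four.*

*In the last two cases none of the four has a winning strategy.*

*Proof.* Let $A\subseteq\{\mathrm{LI},\mathrm{RII}\}$ and $B\subseteq\{\mathrm{LII},\mathrm{RI}\}$ be the sets of roles with non-losing strategies. By Lemma 1, each is nonempty, and a role has a winning strategy exactly when it is the only member of its set. The set to be described is $A\times B$, and the three cases are $|A\times B|=1,2,4$. ∎

Since $A\times B$ determines $A$ and $B$, it carries the same information as the outcomes for the two starters. So "equideterminacy" in [HL] means equality of these two outcomes.

Next, let $(\unrhd,\blacktriangleright)$ be the greatest pair of relations satisfying
$$\begin{aligned}
x\unrhd y&\iff(\forall x^R:\ y\blacktriangleright x^R)\ \text{ and }\ (\forall y^L:\ y^L\blacktriangleright x),\\
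x\blacktriangleright y&\iff(\exists x^R:\ y\unrhd x^R)\ \text{ or }\ (\exists y^L:\ y^L\unrhd x).
\end{aligned}$$

**Proposition 7** (Characterization, [HL, 2.22 and 2.24]). *The relations $x\unrhd0$, $x\blacktriangleright0$, $0\unrhd x$, $0\blacktriangleright x$ hold exactly when* LII, RI, RII, LI, *respectively, has a non-losing strategy in $x$. Taking conjunctions characterizes* L, R, I, II.

*Proof.* Make the ordered pairs $(x,y)$ into an impartial game graph, with options $(y,x^R)$ and $(y^L,x)$. The equations say that a pair is in $\unrhd$ iff all its options are in $\blacktriangleright$, and is in $\blacktriangleright$ iff some option is in $\unrhd$.

By Lemma 1(i) and the definition of $\mathcal N$, the complements of $\mathcal N$ and $\mathcal P$, in that order, form a solution. Any solution supplies the non-losing strategy "always move into $\unrhd$". So by Lemma 1(ii) these complements form the greatest solution.

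Finally, play from $(x,0)$ is play in $x$ with Right starting, and play from $(0,x)$ is play in $x$ with Left starting. ∎

Write $x\approx_{\rm p}y$ if $x+z$ and $y+z$ have the same outcome for every partizan $z$ and either starter. For impartial $x,y$, this implies $\gamma(x)=\gamma(y)$ by part (a). The converse holds for exactly the ordinal values.

**Proposition 8.** *If $x$ is impartial and $\gamma(x)=\alpha$ is an ordinal, then $x\approx_{\rm p}*\alpha$. For every set $K$ of ordinals, there is an impartial $x$ with $\gamma(x)=\infty_K$ and $x\not\approx_{\rm p}*\infty_K$.*

*Proof.* The proof of Lemma 2 works unchanged for partizan $z$. So $v(x)=\alpha$ gives $x\approx_{\rm p}x+*\alpha+*\alpha\approx_{\rm p}*\alpha$.

Given $K$, choose an ordinal $\delta\neq\operatorname{mex}K$, and let
$$x=\{*k:k\in K\}\cup\{*\infty_{\{\delta\}}\}.$$
Then $v[x]=K$, and the valueless option $*\infty_{\{\delta\}}$ has no option of value $\operatorname{mex}K$. Since $v=Tv$, we get $\gamma(x)=\infty_K$.

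Let $1$ be the game in which Left can move to $0$ and Right cannot move. Left wins every $*\beta+1$ moving first: she empties the heap if $\beta>0$, and moves in $1$ otherwise. She therefore also wins every $*\beta+1$ moving second.

Suppose Right starts in $x+1$. He moves either to some $*k+1$, or to $*\infty_{\{\delta\}}+1$, from which Left moves to $*\delta+1$. In both cases he loses. But if Right starts in $*\infty_K+1$, he moves to $*\infty+1$ and can always move thereafter. So the outcomes differ. ∎

I claim no priority for Proposition 8. Equivalences on partizan hypergames are studied further in [HLR].
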